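# Chaos in the Keller–Segel Model with Logistic Growth: Weak Growth and Resonant Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have long indicated that one chemotactic species with logistic growth can behave chaotically, but a proof has been missing. We give one in three settings, for every value of the cellular diffusivity. On convex planar domains close to a disc, arbitrarily weak growth produces a horseshoe. On an interval, the setting of Painter and Hillen, there is a Lorenz attractor within a three-dimensional invariant manifold. On nearly square rectangles, there is a Lorenz attractor which attracts an open set of initial data. In the first setting, we turn the mass balance used by Kong, Wei and Xu to construct steady spots into an evolution equation.

## 1. Introduction and Main Results

This paper concerns the long-time dynamics of the chemotaxis-growth system

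$$
\begin{cases}
u_t=D\Delta u-\chi\nabla\cdot(u\nabla v)+ru(1-u),&x\in\Omega,\ t>0,\\
v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
\partial_{\mathbf n}u=\partial_{\mathbf n}v=0,&x\in\partial\Omega,\ t>0.
\end{cases}\tag{1.1}
$$

Here $\Omega$ is a bounded interval or planar domain, $u$ is the cell density and $v$ is the chemical concentration. The diffusivity $D$, the sensitivity $\chi$ and the growth rate $r$ are positive constants. Our aim is to prove that (1.1) has chaotic solutions.

### 1.1 Chemotaxis, Growth and Irregular Patterns

For $r=0$, system (1.1) has a Lyapunov functional and bounded solutions converge to equilibria [8]. Growth, as in the model of Mimura and Tsujikawa [18], changes this picture. Painter and Hillen [20] computed irregular solutions of (1.1) on an interval, together with a positive Lyapunov exponent and period doubling. Their work raises the question of whether (1.1) really is chaotic.

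The known analysis stops short of this question. Finite-dimensional attractors exist [19], and their dimension can be large [1]. Bifurcating patterns are studied in [17] and, for related models, in [6]. Ei, Izuhara and Mimura [7] investigated oscillations under weak growth, with the mass as a slow variable. Spike dynamics and instabilities are analysed asymptotically in [13, 14]. To our knowledge, positive topological entropy has not been proved for (1.1) on any domain.

We say that a system has a *horseshoe* if it has a compact invariant set on which it is a suspension of the full shift on two symbols. This implies positive topological entropy and infinitely many periodic orbits. By a *Lorenz attractor* we mean the maximal invariant set in a trapping region of a three-dimensional flow satisfying the conditions of the geometric Lorenz model [2]. It contains horseshoes and no stable periodic orbit, and it persists under small smooth perturbations.

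Let $k$ be the first positive zero of $J_1'$, where $J_n$ denotes the Bessel function.

**Theorem 1.1.** *Let $D,R>0$. For every sufficiently small $r>0$, there are $\chi_r>0$ and a smooth strictly convex domain $\Omega_r\subset\mathbb R^2$ for which (1.1) has a horseshoe. As $r\to0$, the domain $\Omega_r$ converges smoothly to the disc of radius $R$, and $\chi_r\to D(1+k^2/R^2)$.*

**Theorem 1.2.** *Let $D>0$. For every sufficiently large even $N$, there is a triple $(\chi_N,r_N,L_N)$ with the following property. For all parameters near $(D,\chi_N,r_N,L_N)$, system (1.1) on $\Omega=(0,L)$ has a three-dimensional locally invariant manifold on which the flow has a Lorenz attractor. In particular, (1.1) has a horseshoe. Moreover,*

$$\chi_N\to\tfrac{77}{50}D,\qquad r_N\to\tfrac1{25}D,\qquad L_N/N\to\sqrt{10}\,\pi .$$

**Theorem 1.3.** *Let $D>0$. Every neighbourhood of $(6D,2D,\pi,\pi)$ contains a nonempty open set of $(\chi,r,L_1,L_2)$ for which (1.1) on $(0,L_1)\times(0,L_2)$ has a Lorenz attractor that is asymptotically stable in the full phase space.*

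All these invariant sets lie near $(u,v)=(1,1)$, so they consist of positive classical solutions. Theorem 1.2 establishes chaos in the exact model of [20], although the set obtained is unstable transversally to its manifold. Theorem 1.3 gives chaos that is both attracting and robust.

One ingredient of Theorem 1.1 comes from Kong, Wei and Xu [15]; see also [16]. They treat the logistic source as a perturbation of the states $u=Ce^{\chi v/D}$ and determine the free constant from the balance $\int u(1-u)=0$. For Theorem 1.1 we retain this balance as an equation of motion for the mass. It provides the feedback that destroys the gradient structure.

For Theorem 1.2 we derive a coupled two-component core problem, decompose its linearization into Fourier modes, and show that only modes $0$ and $1$ obstruct inversion. These two modes then carry the dynamics. No theorem of [15] is needed.

Obtaining chaos from a triple zero eigenvalue is an idea of [4, 22]; see also [11]. Complicated dynamics caused by scalar nonlocal feedback appears in [9]. The resonances used below have been studied in other models in [3, 21].

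## 2. The Choice of Scaling and Reduced Equations

For $\alpha>0$, write $\Omega=\sqrt\alpha\,\Omega'$, replace $(x,t)$ by $(\sqrt\alpha x,\alpha t/D)$, and set

$$u=1+w,\qquad v=1+\frac D\chi\psi,\qquad \rho=\frac{\alpha r}D,\qquad\sigma=\frac{\alpha\chi}D.\tag{2.1}$$

Then $W=(w,\psi)$ solves

$$W_t=\mathcal LW+\mathcal B(W,W)\quad\text{in }\Omega',\tag{2.2}$$

where $\mathcal B$ is symmetric and bilinear, and

$$
\mathcal LW=\begin{pmatrix}\Delta w-\Delta\psi-\rho w\\ D^{-1}(\Delta\psi-\alpha\psi+\sigma w)\end{pmatrix},\qquad
\mathcal B(W,W)=\begin{pmatrix}-\nabla\cdot(w\nabla\psi)-\rho w^2\\0\end{pmatrix}.
$$

The right side of (2.2) is smooth from $\mathcal Z=H^2\times H^2$, with Neumann or periodic conditions, to $\mathcal X=L^2\times L^2$. Its linearization at a steady state is sectorial with compact resolvent.

We use the centre manifold theorem with parameters [10, Chapter 2; 23]. Near a steady state it gives, for any finite $K$, a locally invariant $C^K$ graph over the spectral subspace of the imaginary eigenvalues. The graph depends $C^K$ on the parameters, contains all nearby steady states and respects isometric symmetries. It is locally exponentially attracting if the remaining spectrum is stable. We fix $K$ large.

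On an eigenfunction of $-\Delta$ with eigenvalue $\Lambda=|j|^2$, the operator $\mathcal L$ acts by

$$\begin{pmatrix}-\Lambda-\rho&\Lambda\\ \sigma/D&-(\Lambda+\alpha)/D\end{pmatrix}.$$

Define

$$g_j=\frac\sigma{\Lambda+\alpha},\qquad \ell_j=\Lambda(g_j-1)-\rho,\qquad \tau_j=1+\frac{D\Lambda g_j}{\Lambda+\alpha}.\tag{2.3}$$

One eigenvalue of this matrix is negative, and the other is real with the sign of $\ell_j$. Where $\ell_j=0$, the null vector is $(1,g_j)$, the spectral projection of $(1,0)$ is $\tau_j^{-1}(1,g_j)$, and the differential of the critical eigenvalue is $\tau_j^{-1}d\ell_j$.

For $W=\sum w_j(1,g_j)e^{ij\cdot x}$, the first component of $\mathcal B(W,W)$ is

$$\frac12\sum_{j,l}Q(j,l)w_jw_le^{i(j+l)\cdot x},\qquad Q(j,l)=(j+l)\cdot(g_jj+g_ll)-2\rho.\tag{2.4}$$

If $\Pi_0$ is the spectral projection onto $\ker\mathcal L$, the reduced field at the critical parameters is

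$$\Pi_0\mathcal B(W_1,W_1)+2\Pi_0\mathcal B(W_1,W_2)+O(|W_1|^4),\qquad W_2=-\mathcal L^{-1}(1-\Pi_0)\mathcal B(W_1,W_1),\tag{2.5}$$

for $W_1\in\ker\mathcal L$. A noncritical forcing $(h,0)e^{ij\cdot x}$ contributes $-h\ell_j^{-1}(1,g_j)e^{ij\cdot x}$ to $W_2$.

We quote two published results on ordinary differential equations. Both have rigorous computer-assisted proofs.

**Theorem A** (Wilczak [24]). *For some $s_0>0$, a Poincaré map of*

$$Y'''+Y'+s_0Y+Y^2=0\tag{2.6}$$

*has a compact invariant set of positive topological entropy.*

Equation (2.6) is the Michelson equation $x'''+x'+x^2/2=s_0^2/2$ with $x=s_0+2Y$. By Katok's theorem for surface diffeomorphisms [12], it has a hyperbolic horseshoe. This horseshoe persists under $C^1$-small perturbations.

**Theorem B** (Capiński, Turaev and Zgliczyński [5]). *For some $s_1,s_2>0$, the Shimizu–Morioka system*

$$X'=Y,\qquad Y'=X-s_1Y-XZ,\qquad Z'=-s_2Z+X^2\tag{2.7}$$

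*has a Lorenz attractor.*

The next two lemmas are versions of the rescalings in [4, 22]. In both, $F_j\to F$ in $C^K$ near $0\in\mathbb R^3$, $F_j(0)=0$, and $\delta_j\downarrow0$.

**Lemma 2.1.** *Suppose that $DF_j(0)$ has characteristic polynomial $\lambda^3+\delta_j^2\lambda+s_0\delta_j^3$. Suppose also that $DF(0)$ has rank two, with right and left null vectors $e,l$ satisfying $l\cdot D^2F(0)(e,e)\ne0$. Then $F_j$ has a hyperbolic horseshoe for large $j$.*

*Proof.* The nilpotent matrix $DF(0)$ is cyclic. Hence there are convergent linear coordinates in which the linear part of $F_j$ is $(y_2,y_3,-s_0\delta_j^3y_1-\delta_j^2y_2)$. The coefficient of $y_1^2$ in the third component tends to some $\Gamma\ne0$. Put $y_i=-\delta_j^{i+2}Y_i/\Gamma$ and use the time $\delta_jt$. All other nonlinear terms become $O(\delta_j)$, so the fields converge in $C^1_{\rm loc}$ to (2.6). ∎

Now let the fields commute with $(y,z)\mapsto(-y,z)$ on $\mathbb R^2\times\mathbb R$, and write $F=(F^y,F^z)$. Define

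$$I(F)=\big(\partial_zF^z,\ \operatorname{tr}D_yF^y,\ \det D_yF^y\big)(0).$$

**Lemma 2.2.** *Suppose that*

$$I(F_j)=(-s_2\delta_j,-s_1\delta_j,-\delta_j^2).\tag{2.8}$$

*Suppose also that $D_yF^y(0)$ has a one-dimensional kernel, spanned by $e$, and that*

$$\mathsf a:=\partial_z\det D_yF^y(0),\qquad \mathsf b:=\tfrac12D_y^2F^z(0)(e,e)$$

*satisfy $\mathsf{ab}>0$. Then $F_j$ has a Lorenz attractor for large $j$, and these attractors shrink to the origin.*

*Proof.* Write $\delta=\delta_j$. In convergent linear coordinates, the symmetry gives

$$
\begin{aligned}
\dot y_1&=y_2+O(|y||z|)+O_3,\\
\dot y_2&=\delta^2y_1-s_1\delta y_2-(\mathsf a+o(1))zy_1+O(|zy_2|)+O_3,\\
\dot z&=-s_2\delta z+(\mathsf b+o(1))y_1^2+O(|y||y_2|+z^2)+O_3,
\end{aligned}
$$

where $O_3$ denotes terms of order at least three. Put

$$y_1=\frac{\delta^{3/2}X}{\sqrt{\mathsf{ab}}},\qquad y_2=\frac{\delta^{5/2}Y}{\sqrt{\mathsf{ab}}},\qquad z=\frac{\delta^2Z}{\mathsf a},$$

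and use the time $\delta t$. The remainders and their derivatives become $O(\delta)$ on compact sets. Thus the fields converge to (2.7) in $C^K_{\rm loc}$, and Theorem B applies. ∎

## 3. The Balancing Equation under Weak Growth

In this section we prove Theorem 1.1. Fix $\alpha=R^2$ and let $\Omega'$ be the image of the unit disc under

$$f(\zeta)=\zeta+\bar p\zeta^3+\bar q\zeta^4,\qquad p,q\in\mathbb C\ \text{small}.$$

This domain is smooth and strictly convex. Pulling back by $f$ preserves the Neumann condition and multiplies the differential terms in (2.2) by $|f'|^{-2}$. Thus $p$ and $q$ are smooth parameters of a problem on the disc.

The first positive Neumann eigenvalue of the disc is $k^2$. Its eigenfunctions are $J_1(ks)e^{\pm i\theta}$ in polar coordinates $(s,\theta)$.

**Lemma 3.1.** *(i) For $q=0$ and real $p$, the eigenvalue $k^2$ splits at first order in $p$.*

*(ii) For $p=0$ and real $q$, it remains double and equals $k^2+O(q^2)$. The eigenfunction $\phi_q$ continuing $\phi_0=J_1(ks)e^{i\theta}$ in its threefold symmetry class satisfies*

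$$\frac d{dq}\Big|_{q=0}\int_{\Omega'}\phi_q^3>0.$$

*Proof.* On the disc the eigenvalue problem is $-\Delta\phi=\Lambda|f'|^2\phi$. In case (i), $|f'|^2=1+6ps^2\cos2\theta+O(p^2)$. The first-order shifts for $J_1\cos\theta$ and $J_1\sin\theta$ are therefore nonzero and opposite.

In case (ii), $k^2$ is simple in the symmetry class of $\phi_0$, so the eigenpair continues smoothly. The conjugate of $\phi_q$ is a second eigenfunction. The first-order shift vanishes because $|\phi_0|^2$ is radial.

The normal velocity of the boundary is $h=\cos3\theta$. Hence the shape derivative $\phi'$ satisfies

$$(\Delta+k^2)\phi'=0,\qquad \partial_s\phi'=-h\,\partial_s^2\phi_0+h_\theta\,\partial_\theta\phi_0\quad\text{at }s=1.$$

Since $\partial_s^2\phi_0=(1-k^2)\phi_0$ at $s=1$, the $e^{-2i\theta}$ component of $\phi'$ is $C_0J_2(ks)$, where

$$C_0=\frac{(k^2+2)J_1(k)}{2kJ_2'(k)}.$$

The first positive zero of $J_2'$ exceeds $k$. So $C_0>0$, and $J_1,J_2>0$ on $(0,k]$. The required derivative is

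$$\int_{s=1}h\phi_0^3+3\int\phi_0^2\phi'=\pi J_1(k)^3+6\pi C_0\int_0^1J_1(ks)^2J_2(ks)\,s\,ds>0.\qquad∎$$

Take the base point $\rho=p=q=0$, $\sigma=\sigma_0:=\alpha+k^2$. Then $\ell=\Lambda(k^2-\Lambda)/(\Lambda+\alpha)$, so the centre space has dimension three. One direction changes the mass, and the other two come from the eigenvalue $k^2$.

As coordinates on the centre manifold we use the average $m=\langle w\rangle$ over $\Omega'$ and the amplitude $z\in\mathbb C$ of $J_1(ks)\operatorname{Re}(\bar ze^{i\theta})$. We normalize $z$ so that this component of $w$ has mean square $|z|^2$ on the disc. Integrating the first equation of (2.2) gives the exact balancing equation

$$\dot m=-\rho\big(m+\langle w^2\rangle\big).\tag{3.1}$$

**Lemma 3.2.** *There is $c=c(D,R)\in\mathbb R$ with the following property. Given $\hat\mu\in\mathbb R$ and $\hat p,\hat q\in\mathbb C$, and setting $\rho=\varepsilon^2$, one can choose $\sigma-\sigma_0=O(\varepsilon^2)$, $p=O(\varepsilon^2)$ and $q=O(\varepsilon)$ so that the rescaled reduced field converges in $C^1_{\rm loc}$, as $\varepsilon\to0$, to*

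$$Z'=(M+\hat\mu+c|Z|^2)Z+\hat p\bar Z+\hat q\bar Z^2,\qquad M'=-M-|Z|^2.\tag{3.2}$$

*Proof.* The reduced field is equivariant under complex conjugation and under

$$(z,p,q)\mapsto(e^{i\theta}z,e^{2i\theta}p,e^{3i\theta}q).$$

It vanishes at $z=m=0$. Give $z,q$ weight one, and give $m,p,\rho,\sigma-\sigma_0$ weight two. Up to terms of weight at least four, these properties force

$$\dot z=\big(a_1m+a_2(\sigma-\sigma_0)+a_3\rho+a_4|q|^2+a_5|z|^2\big)z+a_6p\bar z+a_7q\bar z^2,\tag{3.3}$$

with real coefficients. We claim that $a_1,a_2>0$ and $a_6a_7\ne0$.

By (2.3), $a_2=\tau^{-1}\partial_\sigma\ell>0$. For $\rho=0$ every constant $u=1+m$ gives a steady state, whose eigenvalues depend on $(\sigma,m)$ only through $\sigma(1+m)$. Hence $a_1=\sigma_0a_2>0$. Since $\partial_\Lambda\ell\neq0$ at $\Lambda=k^2$, Lemma 3.1(i) gives $a_6\ne0$.

To find $a_7$, take $p=\rho=0$, $q$ real and $\sigma=\alpha+\Lambda(q)$, where $\Lambda(q)$ is the double eigenvalue in Lemma 3.1(ii). The reduced linear part then vanishes. So, up to an invertible linear change of coordinates, the reduced quadratic part is the spectral projection of $\mathcal B$. The critical vectors of mean zero have $w=\psi=\phi$, with $\phi$ a real eigenfunction. For any eigenfunction $\tilde\phi$ with the same eigenvalue,

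$$-\int\tilde\phi\,\nabla\cdot(\phi\nabla\phi)=\frac{\Lambda(q)}2\int\phi^2\tilde\phi .$$

By Lemma 3.1(ii), this form is nonzero at first order in $q$. Thus $a_7\ne0$.

Now put $z=\varepsilon Z/\sqrt{a_1}$, $m=\varepsilon^2M/a_1$, and use the time $\varepsilon^2t$. Choose the parameters by

$$a_6p=\varepsilon^2\hat p,\qquad a_7q=\varepsilon\sqrt{a_1}\,\hat q,\qquad a_2(\sigma-\sigma_0)+a_3\rho+a_4|q|^2=\varepsilon^2\hat\mu .$$

Since $\langle w^2\rangle-|z|^2$ has weight at least three, (3.1) and (3.3) give (3.2) with $c=a_5/a_1$ and error $O(\varepsilon)$. ∎

We do not need the value of $c$.

**Lemma 3.3.** *For every $c\in\mathbb R$, system (3.2) has a hyperbolic horseshoe for some $(\hat\mu,\hat p,\hat q)$.*

*Proof.* For $\omega>0$ put $\Theta=1+\omega^2$ and $x_0=\sqrt{\Theta/2}$. Given a real symmetric $2\times2$ matrix $H$, define the parameters by

$$\hat\mu-x_0^2+c\Theta=\tfrac12\operatorname{tr}H,\qquad \hat qx_0=H_{11}-c\Theta+iH_{12},\qquad \hat p=-\hat\mu+(1-c)x_0^2-\hat qx_0 .$$

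Then $(Z,M)=(x_0,-x_0^2)$ is an equilibrium. In the coordinates $(\operatorname{Re}Z,\operatorname{Im}Z,M)$, its Jacobian and characteristic polynomial are

$$\begin{pmatrix}H_{11}&H_{12}&x_0\\H_{12}&H_{22}&0\\-2x_0&0&-1\end{pmatrix},\qquad(\lambda+1)\det(\lambda-H)+\Theta(\lambda-H_{22}).$$

Set $b=\omega^2/\Theta$. At $H_{11}=1+b$, $H_{12}=b\omega$, $H_{22}=-b$, the polynomial is $\lambda^3$ and the matrix has rank two.

Since $H_{12}\ne0$, the quantities $(\operatorname{tr}H,\det H,H_{22})$ are local coordinates for $H$. The coefficients of the polynomial are an invertible affine function of them. Every monic cubic close to $\lambda^3$ is therefore attained.

The null vectors are $e=(1,\omega,-2x_0)$ and $l=(1,\omega,x_0)$. If $F$ denotes the field (3.2), then

$$
\begin{aligned}
\tfrac12x_0\,l\cdot D^2F(e,e)&=\tfrac32(c-1)\Theta^2+\operatorname{Re}\big(\hat qx_0(1-i\omega)^3\big)\\
&=\tfrac12\big[(c-1)(1+10\omega^2)+(9c-5)\omega^4\big].
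\end{aligned}
$$

For no value of $c$ does this vanish identically in $\omega$. Choose $\omega$ so that it is nonzero, and apply Lemma 2.1. ∎

*Proof of Theorem 1.1.* Fix the parameters from Lemma 3.3. By Lemma 3.2, the horseshoe persists on the centre manifold for every small $\varepsilon$. By (2.1), we have $r=D\varepsilon^2/R^2$, $\chi=D\sigma/R^2$ and $\Omega_r=R\,\Omega'$. ∎

## 4. The Core Problem and Its Linear Theory

We turn to one dimension and work near

$$(\alpha,\rho,\sigma)=(10,\tfrac25,\tfrac{77}5),\qquad\text{where}\quad \ell_j=-\frac{(j^2-1)(j^2-4)}{j^2+10}.\tag{4.1}$$

At the wave numbers $1$ and $2$, the critical eigenvalue has slopes $c_1$ and $-c_2$, with

$$c_1=\frac6{11\tau_1}=\frac{30}{55+7D},\qquad c_2=\frac6{7\tau_2}=\frac{30}{35+11D}.$$

### 4.1 Derivation of the Core Problem

Consider first $2\pi$-periodic solutions. The centre space consists of the null vectors with $w=Ae^{ix}+Be^{2ix}+\text{c.c.}$ By translation and reflection symmetry, the reduced field has real coefficients and takes the form

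$$
\begin{aligned}
\dot A&=\mu_1A+\mu_3\bar AB-\gamma_1|B|^2A+\gamma_3|A|^2A+O_4,\\
\dot B&=\mu_2B+\gamma_0A^2-\gamma_2|B|^2B+\gamma_4|A|^2B+O_4 .
\end{aligned}\tag{4.2}
$$

**Lemma 4.1.** *The map $(\alpha,\rho,\sigma)\mapsto(\mu_1,\mu_2,\mu_3)$ vanishes at (4.1) and is a local diffeomorphism there. At this point,*

$$\gamma_0=\frac{12}{5\tau_2},\qquad\gamma_1=\frac{39}{10\tau_1},\qquad\gamma_2=\frac{194}{25\tau_2}.$$

*Proof.* The derivative of $(\ell_1,\ell_2)$ with respect to $(\rho,\sigma)$ is invertible. On the curve $\ell_1=\ell_2=0$ we have $\rho=4/\alpha$, $g_1=1+\rho$ and $g_2=1+\rho/4$. Along this curve $\mu_3$ is a nonzero multiple of $Q(2,-1)=1-5\rho/2$. This proves the first assertion.

At (4.1), formula (2.4) gives

$$Q(1,1)=\tfrac{24}5,\quad Q(1,2)=10,\quad Q(2,2)=\tfrac{84}5,\quad Q(1,0)=\tfrac35,$$

$$Q(2,0)=\tfrac{18}5,\quad Q(3,-2)=-\tfrac{54}{95},\quad Q(4,-2)=-\tfrac6{13}.$$

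Also $\ell_3=-40/19$ and $\ell_4=-90/13$. The correction $W_2$ in (2.5) therefore has

$$w_0=-2(|A|^2+|B|^2),\qquad w_3=\tfrac{19}4AB,\qquad w_4=\tfrac{91}{75}B^2.$$

The first identity is the balance $\int u(1-u)=0$ at second order. Mode $1$ of $W_2$ vanishes because $Q(2,-1)=0$, and mode $2$ affects only $\gamma_3$. Hence $\tau_2\gamma_0=Q(1,1)/2$ and

$$\tau_1\gamma_1=\tfrac65+\tfrac{54}{95}\cdot\tfrac{19}4=\tfrac{39}{10},\qquad \tau_2\gamma_2=\tfrac{36}5+\tfrac6{13}\cdot\tfrac{91}{75}=\tfrac{194}{25}.\qquad∎$$

Consequently, for every $D>0$,

$$\kappa:=\frac{c_2}{c_1}>\frac7{11}>d:=\frac{\gamma_2}{2\kappa\gamma_1}=\frac{194}{195}\cdot\frac7{11}.\tag{4.3}$$

Let $\varepsilon=N^{-1/4}$ and set

$$A=\varepsilon^3a,\qquad B=\varepsilon^2b,\qquad(\mu_1,\mu_2,\mu_3)=(\varepsilon^4\hat\mu_1,\varepsilon^4\hat\mu_2,\varepsilon^2\hat\mu_3),\qquad T=t/N.\tag{4.4}$$

Then (4.2) becomes $F_0+O(\varepsilon)$ in $C^2_{\rm loc}$, jointly in $(a,b,\hat\mu)$, where

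$$F_0(a,b)=\big(\hat\mu_1a+\hat\mu_3\bar ab-\gamma_1|b|^2a,\ \ \hat\mu_2b+\gamma_0a^2-\gamma_2|b|^2b\big).$$

Allowing dependence on $X=x/N$ leads to the *core problem*

$$\partial_T(a,b)=(-ic_1a_X,\ ic_2b_X)+F_0(a,b),\tag{4.5}$$

for $2\pi$-periodic functions of $X$ with real Fourier coefficients. We use only its linear and quadratic terms at a constant state. Their relation to (2.2) is proved in Lemma 5.1.

Given $a_0>0$, $b_0<0$ and $\hat\mu_3$, there are unique $\hat\mu_1,\hat\mu_2$ with $F_0(a_0,b_0)=0$. We parametrize these states by $\mathbf P=(\beta,G,\mu)$, where

$$\beta=\hat\mu_3b_0,\qquad G=2\gamma_1b_0^2,\qquad\mu=-\gamma_0a_0^2/b_0,$$

and we put $\nu=\mu-2d\kappa G$. With $a=a_0(1+\xi)$ and $b=b_0(1+\zeta)$, system (4.5) reads

$$
\begin{aligned}
\xi_T&=-ic_1\xi_X+\beta\big[(1+\bar\xi)(1+\zeta)-1-\xi\big]-\tfrac G2\big(|1+\zeta|^2-1\big)(1+\xi),\\
\zeta_T&=ic_2\zeta_X-\mu\big[(1+\xi)^2-1-\zeta\big]-\tfrac{\mu-\nu}2\big(|1+\zeta|^2-1\big)(1+\zeta).
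\end{aligned}\tag{4.6}
$$

### 4.2 Analysis of the Fourier Modes

For $n\ge1$, insert $\xi=\xi_1\cos nX+i\xi_2\sin nX$ and $\zeta=\zeta_1\cos nX+i\zeta_2\sin nX$. The linearization of (4.6) acts on $(\xi_1,\zeta_1,\xi_2,\zeta_2)$ by

$$M_n=\begin{pmatrix}0&\beta-G&nc_1&0\\-2\mu&\nu&0&-nc_2\\nc_1&0&-2\beta&\beta\\0&-nc_2&-2\mu&\mu\end{pmatrix}.$$

In mode $0$ it acts by the upper left $2\times2$ block, which we denote by $J$. The symmetry $X\mapsto X+\pi$ acts on mode $n$ by $(-1)^n$. The characteristic polynomial of $M_n$ is

$$
\begin{aligned}
P_n(\lambda)={}&\lambda(\lambda+2\beta-\mu)\big(\lambda^2-\nu\lambda+2\mu(\beta-G)\big)+n^4c_1^2c_2^2\\
&-n^2\big[c_1^2(\lambda-\mu)(\lambda-\nu)+c_2^2\lambda(\lambda+2\beta)+2c_1c_2\mu(2\beta-G)\big].
\end{aligned}\tag{4.7}
$$

Define $\mathbf P_*$ by

$$\beta=G=\frac{c_1}{\sqrt{(\kappa+d)(\kappa+2-d)}},\qquad\mu=\kappa(\kappa+d)G.$$

Using (4.3), at this point we have

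$$\mu>\nu=\kappa(\kappa-d)G>0,\qquad\mu+\nu=2\kappa^2G,\qquad\mu(\nu+2\kappa G)=c_2^2.\tag{4.8}$$

**Lemma 4.2.** *At $\mathbf P_*$, the only eigenvalues on the imaginary axis are a simple zero in mode $0$ and a double zero with one eigenvector in mode $1$.*

*Proof.* The eigenvalues of $J$ are $0$ and $\nu$. For $n\ge1$, (4.7) and (4.8) give

$$P_n(\lambda)=\lambda^4+2(1-\kappa^2)G\lambda^3-R_n\lambda^2+n^2(n^2-1)c_1^2c_2^2,$$

where $R_n=n^2(c_1^2+c_2^2)+2G\nu-\mu\nu$. Since $\mu\nu<c_2^2$, we have $R_n>0$. Thus $\operatorname{Re}P_n(i\omega)>0$ for real $\omega$, unless $n=1$ and $\omega=0$. In that case the root is double. The first, third and fourth rows of $M_1$ show that its kernel is given by

$$\xi_2=0,\qquad\xi_1=-G\zeta_2/c_1,\qquad\zeta_1=\mu\zeta_2/c_2.\tag{4.9}$$

It is therefore one-dimensional. ∎

For $\mathbf P$ near $\mathbf P_*$, restrict the linear and quadratic terms of (4.6) to the spectral subspace of the three small eigenvalues, and project onto that subspace. This gives a symmetric vector field on $\mathbb R^2\times\mathbb R$. We denote its invariants from Section 2 by $I(\mathbf P)$ and, at $\mathbf P_*$, by $\mathsf a$ and $\mathsf b$.

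**Lemma 4.3.** *The map $I$ is a local diffeomorphism at $\mathbf P_*$. Moreover, $\mathsf a<0$ and $\mathsf b<0$.*

*Proof.* Write $I=(I_1,I_2,I_3)$ and factor

$$P_1(\lambda)=(\lambda^2-I_2\lambda+I_3)\tilde P(\lambda),\qquad \tilde P(0)=-R_1\ \text{ at }\mathbf P_*.\tag{4.10}$$

Since $\nu R_1\ne0$, it suffices to show that $(\det J,P_1'(0),P_1(0))$ are local coordinates. First, $\det J=2\mu(\beta-G)$. Where this vanishes,

$$P_1'(0)=2c_1^2\big(\mu-\kappa(\kappa+d)G\big).$$

Where both vanish,

$$P_1(0)=c_1^2\big[c_2^2-\kappa^2(\kappa+d)(\kappa+2-d)G^2\big].$$

Each expression has a simple zero on the set in question, which proves the first claim.

In mode $0$, the null vector is $e_0=(\xi_1,\zeta_1)=(\nu/2\mu,1)$, and the spectral coordinate is $z=(2\mu/\nu)\langle\operatorname{Re}\xi\rangle$. On the null vector (4.9), $\xi$ is real. The real part of the quadratic term in the first equation of (4.6) is then $-G|\zeta|^2/2$. Hence

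$$\mathsf b=-\frac{\mu G}\nu\langle|\zeta|^2\rangle<0.$$

By first-order perturbation theory, $\mathsf a$ is the derivative in $z$ of the product of the two small mode $1$ eigenvalues at the state $ze_0$. This state is stationary up to $O(z^2)$. Its amplitudes are $a_0(1+z\nu/2\mu)$ and $b_0(1+z)$, so along it

$$\beta'=G,\qquad G'=2G,\qquad\mu'=\nu-\mu,\qquad\nu'=3(\nu-\mu).$$

By (4.7),

$$\frac d{dz}P_1(0)=(\mu-\nu)\big[c_1^2(\nu+3\mu)+2c_1c_2G\big]>0.$$

By (4.10), the left side equals $-R_1\mathsf a$. Thus $\mathsf a<0$. ∎

## 5. Construction of Lorenz Attractors

### 5.1 Construction on Intervals

Let $N$ be large and even. For $\mathbf P$ near $\mathbf P_*$, the implicit function theorem adjusts $\hat\mu_1,\hat\mu_2$ by $O(\varepsilon)$ so that $(\varepsilon^3a_0,\varepsilon^2b_0)$ is an exact equilibrium of (4.2). By Lemma 4.1, this determines parameters $(\alpha,\rho,\sigma)$ within $O(\varepsilon^2)$ of (4.1). It also gives an even $2\pi$-periodic steady state $W_N(\mathbf P)$ of size $O(\varepsilon^2)$. Both depend continuously on $\mathbf P$.

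We regard $W_N(\mathbf P)$ as a Neumann steady state on $\Omega'=(0,N\pi)$, made of $N$ reflected cells. It is fixed by the reflection $x\mapsto N\pi-x$.

**Lemma 5.1.** *For large even $N$, the linearization at $W_N(\mathbf P)$ has a three-dimensional spectral subspace, with one even and two odd directions under this reflection. The rest of its spectrum avoids the imaginary axis. In the time $T$ and in suitable linear coordinates, the linear and projected quadratic terms of (2.2) on this subspace converge to those of the core problem. All statements are uniform for $\mathbf P$ near $\mathbf P_*$.*

*Proof.* Neumann functions are even $2N\pi$-periodic functions. We decompose them into components $e^{inx/N}V(x)$, with $V$ of period $2\pi$ and $|n|\le N/2$. Evenness determines component $-n$ from component $n$, and the reflection acts by $(-1)^n$. On component $n$ the linearization is

$$L(\vartheta)=e^{-i\vartheta x}\big(\mathcal L+2\mathcal B(W_N,\cdot)\big)e^{i\vartheta x},\qquad\vartheta=n/N.$$

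These operators act on a fixed space of $2\pi$-periodic functions. They are $O(\varepsilon^2)$ perturbations, from $\mathcal Z$ to $\mathcal X$, of the operators $L_0(\vartheta)$ obtained at $W=0$ and the parameters (4.1).

*Linear terms.* For $|\vartheta|\le\frac12$, the operator $L_0(\vartheta)$ has imaginary spectrum only when $\vartheta=0$. That spectrum is a semisimple zero of multiplicity four. Moreover, $(i\omega-L_0(\vartheta))^{-1}:\mathcal X\to\mathcal Z$ is uniformly bounded for large $|\omega|$.

Fix a small $\vartheta_0>0$ and then take $N$ large. It follows that $L(\vartheta)$ has no imaginary spectrum for $\vartheta_0\le|\vartheta|\le\frac12$. For $|\vartheta|\le\vartheta_0$, only the four eigenvalues near zero can be imaginary.

Parametrize their spectral subspace as a graph $E(\vartheta):\mathbb C^4\to\mathcal Z$ over $\ker L_0(0)$, with coordinates ordered by the wave numbers $1,2,-1,-2$. Let $\Pi(\vartheta):\mathcal X\to\mathbb C^4$ be the spectral projection in these coordinates, and put $\mathcal M=\Pi LE$. These objects are smooth in $\vartheta$, in the steady state and in the parameters.

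Let $\Psi$ parametrize the centre manifold of Section 4.1, and let $F$ be the field (4.2). At the equilibrium, the tangent space of this manifold is the spectral subspace just described. So $E(0)=D\Psi$ and $\mathcal M(0)=DF$, after complexification. For $L_0(\vartheta)$ the corresponding matrix is diagonal, equal to

$$\mathcal M_0(\vartheta)=\vartheta S+O(\vartheta^2),\qquad S=\operatorname{diag}(c_1,-c_2,-c_1,c_2).$$

By smoothness,

$$\mathcal M(\vartheta)=DF+\mathcal M_0(\vartheta)+O(\varepsilon^2|\vartheta|).$$

Let $\Sigma=\operatorname{diag}(\varepsilon^3,\varepsilon^2,\varepsilon^3,\varepsilon^2)$. Conjugation by $\Sigma$ fixes diagonal matrices and enlarges other matrices by at most a factor $\varepsilon^{-1}$. Therefore

$$N\Sigma^{-1}\mathcal M(n/N)\Sigma=DF_0+nS+O\big(\varepsilon+\varepsilon|n|+n^2/N\big).\tag{5.1}$$

The matrix $DF_0+nS$ is mode $n$ of the linearized core problem. For $n_0\le|n|\le\vartheta_0N$, the right side of (5.1) is

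$$n\big(S+O(n_0^{-1}+\varepsilon+\vartheta_0)\big).$$

It has no imaginary eigenvalues if $n_0$ is large and $\vartheta_0,\varepsilon$ are small. For the finitely many $|n|<n_0$, we apply (5.1) and Lemma 4.2, restricting to even functions when $n=0$. This proves the linear assertions, including convergence of the spectral projections inside the blocks $n=0,\pm1$.

*Quadratic terms.* For bounded $n,n'$, the projected interaction of components $n$ and $n'$ is a bilinear map on $\mathbb C^4$. By smoothness in $\vartheta$, it equals

$$2\Pi(0)\mathcal B(E(0)\cdot,E(0)\cdot)+O(1/N).$$

Differentiate the invariance identity $\mathcal L\Psi+\mathcal B(\Psi,\Psi)=D\Psi\,F$ twice at the equilibrium and apply $\Pi(0)$. With the bounded bilinear map $h=\Pi(0)D^2\Psi$, we get

$$2\Pi(0)\mathcal B(E(0)\cdot,E(0)\cdot)=D^2F+h(DF\cdot,\cdot)+h(\cdot,DF\cdot)-DF\,h.$$

For any bounded bilinear map $h$, we have $\Sigma^{-1}h(\Sigma\cdot,\Sigma\cdot)=O(\varepsilon)$. Also $N\Sigma^{-1}DF\,\Sigma=O(1)$. After the scaling (4.4), the interaction is therefore $D^2F_0+O(\varepsilon)$. Its limit is exactly the interaction of modes $n$ and $n'$ in (4.5). Projecting onto the three small eigenvalues completes the proof. ∎

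*Proof of Theorem 1.2.* Let $I_N(\mathbf P)$ be the three linear invariants on the subspace in Lemma 5.1. These continuous maps converge uniformly to $I$. By Lemma 4.3 and Brouwer degree, there are closed balls shrinking to $\mathbf P_*$ whose images under $I_N$ contain a neighbourhood of zero.

Fix a large even $N$ and a sequence $\delta_j\downarrow0$. Choose $\mathbf P_j$ in the corresponding ball so that $I_N(\mathbf P_j)$ has the value (2.8). A subsequence converges to a point $\mathbf P^N$ with $I_N(\mathbf P^N)=0$.

Apply the centre manifold theorem on $(0,N\pi)$ at $W_N(\mathbf P^N)$, with parameters $(D,\alpha,\rho,\sigma)$. By Lemma 5.1 the manifold is three-dimensional. It contains the symmetric steady states $W_N(\mathbf P_j)$ for large $j$. Translating them to the origin gives a $C^K$-convergent sequence of symmetric fields satisfying (2.8).

The quadratic part of the limiting field is the projected quadratic term of (2.2). Since $N$ is large, Lemmas 4.2, 4.3 and 5.1 show that its odd block has a one-dimensional kernel and that $\mathsf{ab}>0$. Lemma 2.2 yields a Lorenz attractor for large $j$, and this attractor persists for all nearby parameters.

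Finally, $(D,\alpha,\rho,\sigma)$ corresponds diffeomorphically to

$$(D,\chi,r,L)=\big(D,\ D\sigma/\alpha,\ D\rho/\alpha,\ N\pi\sqrt\alpha\big).$$

The stated limits follow from (4.1). ∎

### 5.2 Construction on Rectangles

*Proof of Theorem 1.3.* Take $\Omega'=(0,\pi)^2$ and $(\alpha,\rho,\sigma)=(1,2,6)$. Then

$$\ell=-\frac{(\Lambda-1)(\Lambda-2)}{\Lambda+1}.$$

The centre space corresponds to

$$w=2a\cos x_1+2b\cos x_2+4c\cos x_1\cos x_2,$$

and all remaining spectrum is stable. We include nearby rectangles by stretching the coordinates.

Let $\mu_1,\mu_2,\mu_3$ be the three small eigenvalues. Vary $\sigma$, $\rho$ and $\eta=(\pi/L_2)^2$. Up to positive factors, the differentials of the $\mu_i$ are

$$\tfrac12d\sigma-d\rho,\qquad\tfrac12d\sigma-d\rho+\tfrac12d\eta,\qquad\tfrac23d\sigma-d\rho-\tfrac13d\eta.$$

These are independent, so we may use the $\mu_i$ as parameters.

For the unit vectors $e_1,e_2$, formula (2.4) gives $Q(e_1,e_2)=2$ and $Q(e_1+e_2,-e_2)=-2$. Hence the reduced equations begin with

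$$\dot a=\mu_1a-k_1bc+\cdots,\qquad\dot b=\mu_2b-k_1ac+\cdots,\qquad\dot c=\mu_3c+k_2ab+\cdots,$$

where $k_1,k_2>0$. The omitted terms have order at least three in $(a,b,c,\mu)$. The equations commute with $(a,b,c)\mapsto(a,-b,-c)$ and $(a,b,c)\mapsto(-a,b,-c)$.

On the invariant $a$-axis, the correction in (2.5) has $w_0=-2a^2$ and $w_{2e_1}=\frac{10}3a^2$. Since $Q(e_1,0)=-1$ and $Q(2e_1,-e_1)=-\frac{23}5$, the coefficient of $a^3$ at the base point is

$$-\gamma:=\frac1{\tau_1}\Big(2-\frac{46}3\Big)<0.$$

Put $\mu_2=\varepsilon m_2$ and $\mu_3=\varepsilon m_3$. Choose $\mu_1=\gamma\varepsilon^2+O(\varepsilon^3)$ so that $(\varepsilon,0,0)$ is an equilibrium. Set $(a,b,c)=\varepsilon(1+z,y_1,y_2)$ and use the time $\varepsilon t$. The resulting family extends smoothly to $\varepsilon=0$, where it is

$$y_1'=m_2y_1-k_1(1+z)y_2,\qquad y_2'=m_3y_2+k_2(1+z)y_1,\qquad z'=-k_1y_1y_2.$$

Its invariants are

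$$I=\big(-2\gamma\varepsilon+O(\varepsilon^2),\ \ m_2+m_3+O(\varepsilon),\ \ m_2m_3+k_1k_2+O(\varepsilon)\big).$$

At $\varepsilon=0$ and $m_3=-m_2=\sqrt{k_1k_2}$, this map of $(\varepsilon,m_2,m_3)$ vanishes and is a local diffeomorphism. With $e=(1,m_2/k_1)$, we find $\mathsf a=2k_1k_2>0$ and $\mathsf b=-m_2>0$.

We can therefore solve (2.8). Its first component forces $\varepsilon>0$, so the rescaling preserves the direction of time. Lemma 2.2 gives a Lorenz attractor on the centre manifold, and it persists for nearby parameters. Since the manifold is exponentially attracting, the attractor is asymptotically stable for (1.1). ∎

## 6. Discussion

We have shown that (1.1) is chaotic for suitable constant coefficients, both on intervals and in the plane. At these parameters there is no continuous Lyapunov functional that decreases strictly along all nonstationary solutions. By Theorem 1.1, this failure occurs for arbitrarily small $r$. Taking solutions that depend on one variable, Theorem 1.2 also gives horseshoes on cylinders in every dimension.

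The chaotic sets constructed here have small amplitude, and we do not estimate the size of the parameter windows. They do not describe the large-amplitude merging and emergence of spikes simulated in [20]. On an interval, the wave numbers between $1$ and $2$ make our set transversally unstable. Whether the one-dimensional model has a chaotic set that attracts an open set of initial data remains open.
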